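\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\ab}{\mathrm{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\q}{\mathrm{c}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The Jamneshan--Tao conjecture in bounded rank: a short proof]
{A short proof of the Jamneshan--Tao conjecture\\ in bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy proved that a 1-bounded function with
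large Gowers norm on a finite abelian group of bounded rank correlates with a
nilsequence of bounded complexity on that group. We deduce this directly from the
inverse theorem for intervals of integers, using a Freiman isomorphism and a
multivariable form of a construction of Manners. No nilspace theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\hfill\\
\noindent The uniformity norms were introduced by Gowers \cite{Gow} in his proof of
Szemer\'edi's theorem. They are defined by averaging over cubes. An
\emph{$n$-cube} in an abelian group is a map on $\{0,1\}^n$ of the form
$\q(v)=x+v_1h_1+\cdots+v_nh_n$, with $x,h_1,\ldots,h_n$ in the group.

\begin{defn}\label{def:Uk}
Let $k\geq 1$, and let $E$ be a finite abelian group or a finite interval of
integers. The \emph{$U^{k+1}$-norm} of $f:E\to\mb{C}$ is given by
\[
\|f\|_{U^{k+1}(E)}^{2^{k+1}}
=\mb{E}_{\q}\prod_{v\in\{0,1\}^{k+1}}\mc{C}^{v_1+\cdots+v_{k+1}}f(\q(v)),
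\]
where $\mc{C}$ is complex conjugation and $\q$ ranges over the $(k+1)$-cubes with
all values in $E$.
\end{defn}

\noindent An inverse theorem for this norm says that a \emph{1-bounded} function
(one of modulus at most $1$) with large norm must correlate with a function of
algebraic origin. For intervals, Green, Tao and Ziegler \cite{GTZ} showed that the
latter can be taken to be a \emph{nilsequence}, that is, a Lipschitz function on a
nilmanifold evaluated along an orbit. Jamneshan and Tao
\cite[Conjecture 1.11]{JT} conjectured that nilsequences also suffice on every
finite abelian group $\ab$, with the orbit replaced by a polynomial map defined on
$\ab$ itself.

For cyclic groups, this amounts to asking that the orbit be periodic. Results of
this kind were obtained by Szegedy \cite{Sze} using nilspaces, and by Manners
\cite{Man} using \cite{GTZ}. Groups of bounded exponent were treated by Jamneshan,
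Shalom and Tao \cite{JST}. Candela, Gonz\'alez-S\'anchez and Szegedy settled the
case of bounded rank in \cite{CGSS-rank}, and later the whole conjecture in
\cite{CGSS-emb}.

Both of these last two proofs start from the nilspace inverse theorem of Candela
and Szegedy \cite{CS}, and then go further into the structure theory of nilspaces.
In \cite{CGSS-rank}, the nilspace is shown to be a disjoint union of nilmanifolds,
by counting connected components of its cube sets. This yields a nilsequence on a
subgroup, which is then extended to $\ab$ along a chain of intermediate subgroups.
In \cite{CGSS-emb}, the nilspace is embedded in a nilmanifold, by means of a
refined presentation as a quotient of a free nilspace.

\subsection{Main results}\hfill\\
\noindent The purpose of this paper is to give a short proof of the following
result, which is \cite[Theorem 1.3]{CGSS-rank}. A finite abelian group has
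\emph{rank at most $R$} if it can be generated by $R$ elements. The other terms are
defined in Section \ref{sec:prelims}.

\begin{theorem}\label{thm:main}
Given $k,R\in\mb{N}$ and $\delta>0$, one can find $\varepsilon,C>0$ and a finite
family $\mc{N}$ of filtered nilmanifolds $H/\Lambda$ of degree $k$, each with $H$
connected and simply-connected and with a fixed smooth Riemannian metric, having
the following property. Suppose that $\ab$ is a finite abelian group of rank at
most $R$, and that $f:\ab\to\mb{C}$ is 1-bounded with
$\|f\|_{U^{k+1}(\ab)}\geq\delta$. Then
\[
\big|\mb{E}_{x\in\ab}f(x)\overline{F(g(x))}\big|\geq\varepsilon
\]
for some $H/\Lambda\in\mc{N}$, some polynomial map $g:\ab\to H/\Lambda$, and some
1-bounded function $F:H/\Lambda\to\mb{C}$ with Lipschitz constant at most $C$.
\end{theorem}

\noindent We view $\ab$ as a subgroup of the torus $\mb{T}^R=\mb{R}^R/\mb{Z}^R$ and
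argue in two steps.

In the first step we multiply $f$ by a cutoff $\phi$ supported on a small box.
Reading the coordinates of a point in this box as the digits of an integer
preserves cubes, so we can apply the inverse theorem for intervals. It follows
that $f$ correlates with a function of the form
\begin{equation}\label{eq:per}
t+\mb{Z}^R\;\longmapsto\;\sum_{m\in\mb{Z}^R}\phi(t+m)\,F_0\big(p(t+m)\Gamma\big),
\end{equation}
where $t\mapsto p(t)\Gamma$ is an orbit of $\mb{R}^R$ in a nilmanifold $G/\Gamma$.
This orbit need not be periodic.

In the second step we show, by an explicit formula, that \eqref{eq:per} is exactly
equal to a nilsequence on $\mb{T}^R$, of the same degree and of bounded complexity.
Restricting it to $\ab$ finishes the proof. The group $\ab$ plays no part in this
step, and so no problem of extension from subgroups arises.

Apart from textbook facts, the only result that we quote in the proof is the
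inverse theorem for intervals. An input of that depth is unavoidable, since the
case $R=1$ of Theorem \ref{thm:main} gives it back by standard arguments. It is
also a consequence of the theorem in \cite{CS} from which the two earlier proofs
begin. Our argument loses a factor $4^R$ in $\delta$, so it does not recover the
rank-free result of \cite{CGSS-emb}. On the other hand, it can be made to give a
quasipolynomial bound for $\varepsilon$ (Remark \ref{rem:bounds}).

The closest earlier argument is that of Manners \cite{Man} for cyclic groups, and
the strategy of cutting off and then periodizing is his.\footnote{The filtration
produced in \cite{Man} has $H_0\neq H_1$, and $H_0$ can have nilpotency class
$k+1$. In \cite[\S 4]{Man} it is indicated, without a general proof, that a small
shift repairs this. That is the role of the factorization $p=\kappa\gamma$ in our
proof of Proposition \ref{prop:step2}.} The semidirect product that he uses comes
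from \cite[Appendix C]{GTZ}, which builds on an idea of Furstenberg. A
multivariable version of it, including a conjugation similar to \eqref{eq:rho}
below, is used in \cite[\S 4]{CGSS-rank} to linearize nilsequences that are already
periodic. The digit map is a standard Freiman isomorphism
\cite[Chapter 5]{TV}. Our contribution is to observe that these devices together
prove Theorem \ref{thm:main}, and to give a brief and complete treatment of the
construction.

Section \ref{sec:prelims} contains definitions and the quoted results. Sections
\ref{sec:interval} and \ref{sec:periodize} carry out the two steps, and Section
\ref{sec:mainproof} combines them.

\section{Background on nilmanifolds}\label{sec:prelims}

\noindent Let $G$ be a connected and simply-connected nilpotent Lie group, with Lie
algebra $\mk{g}$. Then $\exp:\mk{g}\to G$ is a diffeomorphism, with inverse $\log$,
and the group law is given by the Baker--Campbell--Hausdorff formula, which has
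finitely many terms. A \emph{lattice} in $G$ is a discrete subgroup $\Gamma$ such
that $G=K\Gamma$ for some compact set $K$. The compact connected manifold
$G/\Gamma$ is then a \emph{nilmanifold}. We fix a smooth Riemannian metric on each
nilmanifold, and Lipschitz constants refer to this metric.

\begin{defn}
A \emph{filtration of degree $k$} on $G$ is a sequence of closed connected
subgroups $G=G_0=G_1\geq G_2\geq\cdots$ with $G_{k+1}=\{\id\}$ and
$[G_i,G_j]\subset G_{i+j}$ for all $i,j$. In terms of the Lie algebras $\mk{g}_i$
of these groups, the last condition reads
$[\mk{g}_i,\mk{g}_j]\subset\mk{g}_{i+j}$. If $\Gamma\cap G_i$ is a lattice in $G_i$
for every $i$, then $G/\Gamma$ with this filtration is a \emph{filtered nilmanifold
of degree $k$}.
\end{defn}

\begin{defn}\label{def:poly}
The group of \emph{Host--Kra $n$-cubes} of a filtered group $G$ is the subgroup of
$G^{\{0,1\}^n}$ generated by the maps that take a constant value in $G_i$ on a face
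of codimension $i$ (for some $0\leq i\leq n$) and equal $\id$ off this face. A map
$g$ from an abelian group to a filtered nilmanifold $G/\Gamma$ is
\emph{polynomial} if, for every $n$ and every $n$-cube $\q$, the map $g\circ\q$ is
the projection to $G/\Gamma$ of a Host--Kra $n$-cube.\footnote{This is the notion
used in \cite{JT} and in the main theorem of \cite{CGSS-rank}, where such a map is
also called a nilspace morphism.}
\end{defn}

\noindent We use two classical facts due to Mal'cev; see \cite[Chapter II]{Rag} or
\cite[Chapter 5]{CG}.

\begin{lemma}\label{lem:malcev}
Let $\Gamma$ be a discrete subgroup of a connected and simply-connected nilpotent
Lie group $G$.
\begin{enumerate}
\item $\Gamma$ is a lattice if and only if $\log\Gamma$ spans $\mk{g}$.
\item If $\Gamma$ is a lattice and $G$ has nilpotency class at most $k$, then the
lower central series makes $G/\Gamma$ a filtered nilmanifold of degree $k$.
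\end{enumerate}
\end{lemma}

\noindent Finally, we state the inverse theorem for intervals
\cite[Conjecture 1.2 and Theorem 1.3]{GTZ}.\footnote{The case $k=1$ is classical
and the case $k=2$ is from \cite{GT}. The theorem is usually stated for
$I=\{1,\ldots,N\}$, but translating $I$ only changes $y$.}

\begin{theorem}[Green--Tao--Ziegler]\label{thm:GTZ}
For $k\in\mb{N}$ and $\eta>0$ there are $\varepsilon,M>0$ and a finite family
$\mc{M}$ of nilmanifolds $G/\Gamma$, with $G$ of nilpotency class at most $k$,
having the following property. If $I\subset\mb{Z}$ is a finite interval and
$u:I\to\mb{C}$ is 1-bounded with $\|u\|_{U^{k+1}(I)}\geq\eta$, then
\[
\big|\mb{E}_{n\in I}u(n)\overline{F_0(b^ny\Gamma)}\big|\geq\varepsilon
\]
for some $G/\Gamma\in\mc{M}$, some $b,y\in G$, and some 1-bounded $M$-Lipschitz
function $F_0:G/\Gamma\to\mb{C}$.
\end{theorem}

\section{Passing to an interval of integers}\label{sec:interval}

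\noindent A finite abelian group $\ab$ of rank at most $R$ is a product of $R$
cyclic groups, of orders $N_1,\ldots,N_R\geq1$ say. Writing
$\pi:\mb{R}^R\to\mb{T}^R$ for the quotient map, we may therefore assume that
\[
\ab=\pi(L),\qquad\text{where }
L=\tfrac{1}{N_1}\mb{Z}\times\cdots\times\tfrac{1}{N_R}\mb{Z}.
\]
The digit map mentioned in the introduction is the linear form on $\mb{R}^R$ given
by
\[
\ell(t)=N_1t_1+N_1N_2t_2+\cdots+N_1\cdots N_Rt_R.
\]

\begin{lemma}\label{lem:digits}
For $a\in\mb{R}^R$, let $B=L\cap\big(a+[-\frac12,\frac12)^R\big)$ and
$B'=L\cap\big(a+(-\frac14,\frac14)^R\big)$.
\begin{enumerate}
\item $\pi$ maps $B$ bijectively onto $\ab$, and $\ell$ maps $B$ bijectively onto
an interval $I\subset\mb{Z}$.
\item For any map $\q:\{0,1\}^n\to B'$, the map $\pi\circ\q$ is a cube if and only
if $\ell\circ\q$ is a cube.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in L$ the numbers $n_i=N_it_i$ are integers, and
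\[
\ell(t)=n_1+N_1n_2+\cdots+N_1\cdots N_{R-1}n_R.
\]
As $t$ ranges over $B$, each $n_i$ ranges independently over $N_i$ consecutive
integers. This gives (i), by the existence and uniqueness of mixed-radix
expansions.

A map from $\{0,1\}^n$ to an abelian group is a cube exactly when its alternating
sum over each $2$-dimensional face is zero. Every such alternating sum of $\q$ lies
in $L\cap(-1,1)^R$. So for (ii) it suffices to show that, for $t$ in this set,
each of the equations $\pi(t)=0$ and $\ell(t)=0$ forces $t=0$. This is clear for
$\pi$. If $\ell(t)=0$ then $N_1$ divides $n_1$, and $|n_1|<N_1$, so $n_1=0$.
Dividing by $N_1$ and repeating, we get $n_2=\cdots=n_R=0$.
\end{proof}

\noindent Our cutoffs are the tent functions
\[
\phi_a(t)=\prod_{i=1}^R\max\big(0,\,1-4|t_i-a_i|\big),\qquad
a\in A:=\{0,\tfrac14,\tfrac12,\tfrac34\}^R.
\]
Each $\phi_a$ is non-negative and Lipschitz, and vanishes outside
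$a+(-\frac14,\frac14)^R$. Moreover,
\begin{equation}\label{eq:unity}
\sum_{a\in A}\sum_{m\in\mb{Z}^R}\phi_a(t+m)=1\qquad\text{for all }t\in\mb{R}^R.
\end{equation}

\begin{proposition}\label{prop:step1}
Let $\varepsilon,M,\mc{M}$ be given by Theorem \ref{thm:GTZ} for $k$ and
$\eta=4^{-R}\delta$. Let $f:\ab\to\mb{C}$ be 1-bounded with
$\|f\|_{U^{k+1}(\ab)}\geq\delta$. Then there are $a\in A$, $G/\Gamma\in\mc{M}$,
$b,y\in G$, and a 1-bounded $M$-Lipschitz function $F_0$ on $G/\Gamma$ such that,
setting
\[
p(t)=\exp(\ell(t)\log b)\,y\qquad\text{and}\qquad
\psi(\pi(t))=\sum_{m\in\mb{Z}^R}\phi_a(t+m)F_0\big(p(t+m)\Gamma\big),
\]
we have $|\mb{E}_{x\in\ab}f(x)\overline{\psi(x)}|\geq\varepsilon$.
\end{proposition}

\begin{proof}
Define $f_a:\ab\to\mb{C}$ by $f_a(\pi(t))=f(\pi(t))\sum_m\phi_a(t+m)$. By
\eqref{eq:unity} we have $f=\sum_{a\in A}f_a$, so the triangle inequality gives
$a\in A$ with $\|f_a\|_{U^{k+1}(\ab)}\geq\eta$. Take $B,B',I$ from Lemma
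\ref{lem:digits}, and define a 1-bounded function $u$ on $I$ by
\[
u(\ell(t))=f_a(\pi(t))=f(\pi(t))\phi_a(t)\qquad(t\in B).
\]
The functions $f_a$ and $u$ vanish outside $\pi(B')$ and $\ell(B')$ respectively.
By Lemma \ref{lem:digits} (ii), the products in Definition \ref{def:Uk} therefore
have the same sum for $u$ as for $f_a$. There are $|\ab|^{k+2}$ cubes of dimension
$k+1$ in $\ab$. There are at most $|I|^{k+2}=|\ab|^{k+2}$ in $I$, since a cube is
determined by its values at $0$ and at the $k+1$ adjacent vertices. Hence
$\|u\|_{U^{k+1}(I)}\geq\|f_a\|_{U^{k+1}(\ab)}\geq\eta$.

Apply Theorem \ref{thm:GTZ} to $u$ to obtain $G/\Gamma$, $b$, $y$ and $F_0$. For
$t\in B$, only the term $m=0$ contributes to $\psi(\pi(t))$, so
\[
f(\pi(t))\overline{\psi(\pi(t))}=u(\ell(t))\overline{F_0(b^{\ell(t)}y\Gamma)}.
\]
Averaging over $t\in B$ gives the result.
\end{proof}

\section{Periodizing nilsequences}\label{sec:periodize}

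\noindent In this section we express the function $\psi$ as a nilsequence on
$\mb{T}^R$. The simplest case already shows the mechanism.

\begin{example}
Let $R=1$, $G/\Gamma=\mb{R}/\mb{Z}$ and $p(t)=\theta t$, where $\theta$ may be very
large. Split $\theta$ into its fractional part $\{\theta\}$ and integer part
$\lfloor\theta\rfloor$. Then
\[
\sum_m\phi_a(t+m)F_0\big(\theta(t+m)\big)=F\big(t,\lfloor\theta\rfloor t\big),
\]
where $F(t,z)=\sum_m\phi_a(t+m)F_0\big(\{\theta\}(t+m)+z\big)$ is a function on
$\mb{T}^2$. The integer part goes into the orbit, which is therefore periodic. The
fractional part goes into $F$, whose Lipschitz constant is therefore bounded
independently of $\theta$.
\end{example}

\noindent Now fix $R$ and a filtered nilmanifold $G/\Gamma$ of degree $k\geq1$. To
define integer and fractional parts in general, we need a lattice in a group of
polynomials.

For $i\geq0$, let $\mk{p}_i$ be the vector space of maps $\mb{R}^R\to\mk{g}$
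spanned by the monomials
\[
s\mapsto s^\alpha X,\qquad\alpha\in\mb{Z}_{\geq0}^R,\quad X\in\mk{g}_{i+|\alpha|},
\]
where $s^\alpha=s_1^{\alpha_1}\cdots s_R^{\alpha_R}$ and
$|\alpha|=\alpha_1+\cdots+\alpha_R$. These spaces are finite-dimensional and
decrease with $i$, and $\mk{p}_{k+1}=0$. Under the pointwise bracket we have
$[\mk{p}_i,\mk{p}_j]\subset\mk{p}_{i+j}$. In particular each $\mk{p}_i$ is a Lie
algebra, and it is nilpotent because $\mk{g}$ is. By the Baker--Campbell--Hausdorff
formula, the set
\[
P_i=\{\exp\circ\,\xi:\xi\in\mk{p}_i\}
\]
of maps $\mb{R}^R\to G$, with pointwise multiplication, is the connected and
simply-connected Lie group with Lie algebra $\mk{p}_i$, and
\begin{equation}\label{eq:comm}
[P_i,P_j]\subset P_{i+j}\qquad(i,j\geq0).
\end{equation}
The evaluation map $(q,s)\mapsto q(s)$ is smooth on $P_0\times\mb{R}^R$. For
$t\in\mb{R}^R$ we write $S_tq=q(\cdot+t)$, and we set
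\[
\Delta=\{q\in P_0:q(\mb{Z}^R)\subset\Gamma\}.
\]
This is a subgroup of $P_0$, invariant under $S_n$ for every $n\in\mb{Z}^R$.

\begin{lemma}\label{lem:P}
The following hold for every $i\geq0$.
\begin{enumerate}
\item If $q\in P_i$ and $t\in\mb{R}^R$, then $(S_tq)q^{-1}\in P_{i+1}$. In
particular $S_tq\in P_i$.
\item $\Delta\cap P_i$ is a lattice in $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As a polynomial in $s$, the difference $(s+t)^\alpha-s^\alpha$ involves only
monomials $s^\beta$ with $|\beta|<|\alpha|$, and for these
$\mk{g}_{i+|\alpha|}\subset\mk{g}_{i+1+|\beta|}$. Hence
$S_t\xi-\xi\in\mk{p}_{i+1}$ for all $\xi\in\mk{p}_i$. Since $\mk{p}_{i+1}$ is an
ideal of $\mk{p}_i$, the exponentials of $S_t\xi$ and $\xi$ agree modulo $P_{i+1}$.

(ii) Since $\Gamma$ is discrete, any $q\in\Delta$ close enough to the identity
equals $\id$ on $\{0,\ldots,k\}^R$. Then $\log q$ is a polynomial of degree at most
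$k$ vanishing on this grid, so it is zero. Thus $\Delta$ is discrete. If
$z\in\Gamma\cap G_{i+|\alpha|}$, then the map $s\mapsto\exp(s^\alpha\log z)$ lies
in $\Delta\cap P_i$, because its values on $\mb{Z}^R$ are integer powers of $z$. By
Lemma \ref{lem:malcev} (i) for the groups $G_{i+|\alpha|}$, these monomials
$s^\alpha\log z$ span $\mk{p}_i$. The same criterion for $P_i$ now shows that
$\Delta\cap P_i$ is a lattice.
\end{proof}

\noindent The shifts $S_t$ act smoothly on $P_0$ by automorphisms, so we can form
the Lie group $\mb{R}^R\ltimes P_0$, with product
\[
(t,q)(t',q')=\big(t+t',\,(S_{t'}q)\,q'\big).
\]
We identify $P_0$ with $\{0\}\times P_0$ and $\mb{R}^R$ with
$\mb{R}^R\times\{\id\}$. Our nilmanifold is the quotient of the subgroups
\[
H=\mb{R}^R\ltimes P_1,\qquad\Lambda=\mb{Z}^R\ltimes(\Delta\cap P_1).
\]
These depend only on $R$ and the filtered nilmanifold $G/\Gamma$.

\begin{lemma}\label{lem:H}
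The group $H$ is connected and simply-connected. With $H_0=H_1=H$ and $H_i=P_i$ for
$i\geq2$, the quotient $H/\Lambda$ is a filtered nilmanifold of degree $k$.
\end{lemma}

\begin{proof}
As a manifold, $H$ is the Euclidean space $\mb{R}^R\times\mk{p}_1$. Let $j\geq1$.
By \eqref{eq:comm} and Lemma \ref{lem:P} (i), the subgroup $P_{j+1}$ is normal in
$H$, and both $P_1$ and $\mb{R}^R$ commute with $P_j$ modulo $P_{j+1}$. Hence
$[H,P_j]\subset P_{j+1}$. In particular $H/P_2$ is generated by the central
subgroup $P_1/P_2$ and the abelian group $\mb{R}^R$, so $[H,H]\subset P_2$.
Together with \eqref{eq:comm}, this gives $[H_i,H_j]\subset H_{i+j}$ for all $i,j$.
Also $H_{k+1}=P_{k+1}$ is trivial, so $H$ is nilpotent and the filtration has
degree $k$.

By Lemma \ref{lem:P} (ii), the group $\Lambda$ is discrete, and
$\Lambda\cap H_i=\Delta\cap P_i$ is a lattice in $H_i$ for $i\geq2$. Finally, given
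an element of $H$, right multiplication by an element of $\mb{Z}^R$ brings its
first coordinate into $[0,1]^R$. Right multiplication by an element of
$\Delta\cap P_1$ then brings its second coordinate into a fixed compact set. So
$\Lambda$ is a lattice in $H$.
\end{proof}

\begin{proposition}\label{prop:step2}
For every $M>0$ there is $C=C(G/\Gamma,R,M)$ with the following property. Let
$a\in A$, let $p\in P_0$, and let $F_0:G/\Gamma\to\mb{C}$ be 1-bounded and
$M$-Lipschitz. Then there are a continuous homomorphism $\rho:\mb{R}^R\to H$ with
$\rho(\mb{Z}^R)\subset\Lambda$ and a 1-bounded $C$-Lipschitz function
$F:H/\Lambda\to\mb{C}$ such that
\begin{equation}\label{eq:identity}
F(\rho(t)\Lambda)=\sum_{m\in\mb{Z}^R}\phi_a(t+m)F_0\big(p(t+m)\Gamma\big)
\qquad\text{for all }t\in\mb{R}^R.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:P} (ii) with $i=0$, we can fix a compact set $K$, independent of
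$p$, such that $P_0=K\Delta$. Write $p=\kappa\gamma$, with ``fractional part''
$\kappa\in K$ and ``integer part'' $\gamma\in\Delta$. Define
\begin{align}
\rho(t)&=(0,\gamma)(t,\id)(0,\gamma)^{-1}=\big(t,\,(S_t\gamma)\gamma^{-1}\big),
\label{eq:rho}\\
F\big((t,q)\Lambda\big)&=\sum_{m\in\mb{Z}^R}\phi_a(t+m)\,
F_0\big(\kappa(t+m)\,q(m)\,\Gamma\big).\label{eq:F}
\end{align}
The map $\rho$ is a conjugate of the inclusion $\mb{R}^R\to\mb{R}^R\ltimes P_0$, so
it is a continuous homomorphism. It takes values in $H$ by Lemma \ref{lem:P} (i)
with $i=0$. For $n\in\mb{Z}^R$ we also have $(S_n\gamma)\gamma^{-1}\in\Delta$, so
$\rho(n)\in\Lambda$.

To see that $F$ is well defined, let $(n,\lambda)\in\Lambda$ and replace $(t,q)$ by
$(t,q)(n,\lambda)=(t+n,(S_nq)\lambda)$. The term of index $m$ in \eqref{eq:F}
becomes
\[
\phi_a(t+n+m)\,F_0\big(\kappa(t+n+m)\,q(n+m)\,\lambda(m)\,\Gamma\big).
\]
Since $\lambda(m)\in\Gamma$, this is the original term of index $n+m$, so the sum
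is unchanged. By \eqref{eq:unity}, the function $F$ is 1-bounded.

For $q=(S_t\gamma)\gamma^{-1}$ and $m\in\mb{Z}^R$, the fact that
$\gamma(m)\in\Gamma$ gives
\[
\kappa(t+m)\,q(m)\,\Gamma=\kappa(t+m)\,\gamma(t+m)\,\gamma(m)^{-1}\,\Gamma
=p(t+m)\,\Gamma.
\]
This proves \eqref{eq:identity}.

It remains to bound the Lipschitz constant. Pull the Riemannian metric of
$H/\Lambda$ back to $H$, and fix a relatively compact open set $U\subset H$ with
$U\Lambda=H$. For $(t,q)\in U$, only indices $m$ in a fixed finite set contribute
to \eqref{eq:F}. For each such $m$, the map
\[
P_0\times H\to G/\Gamma,\qquad(\kappa,(t,q))\mapsto\kappa(t+m)\,q(m)\,\Gamma
\]
is smooth, so its derivative in $(t,q)$ is bounded on the compact set
$K\times\overline{U}$. As $\phi_a$ and $F_0$ are 1-bounded and Lipschitz, the sum
in \eqref{eq:F} is locally $C$-Lipschitz on $U$, with $C$ depending only on
$G/\Gamma$, $R$ and $M$. The projection $U\to H/\Lambda$ is a surjective local
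isometry, so $F$ is locally $C$-Lipschitz. Since distances in $H/\Lambda$ are
infima of lengths of paths, $F$ is $C$-Lipschitz.
\end{proof}

\section{Proof of the inverse theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon,M,\mc{M}$ be given by Theorem \ref{thm:GTZ} for $k$ and
$\eta=4^{-R}\delta$. Filter each $G/\Gamma\in\mc{M}$ by the lower central series,
as in Lemma \ref{lem:malcev} (ii). Let $\mc{N}$ be the finite family of the
corresponding nilmanifolds $H/\Lambda$ from Lemma \ref{lem:H}, and let $C$ be the
largest of the corresponding constants in Proposition \ref{prop:step2}. These
choices depend only on $k$, $R$ and $\delta$.

Given $\ab$ and $f$, embed $\ab$ in $\mb{T}^R$ as in Section \ref{sec:interval},
and take $a$, $G/\Gamma$, $F_0$, $p$ and $\psi$ from Proposition \ref{prop:step1}.
Since $\ell$ is linear and $\mk{g}_0=\mk{g}_1=\mk{g}$, both the map
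$t\mapsto\exp(\ell(t)\log b)$ and the constant map $y$ lie in $P_0$. Hence so does
their product $p$. Take $\rho$ and $F$ from Proposition \ref{prop:step2}, and
define
\[
g:\ab\to H/\Lambda,\qquad g(\pi(t))=\rho(t)\Lambda\quad(t\in L).
\]
This is well defined because $\rho$ is a homomorphism with
$\rho(\mb{Z}^R)\subset\Lambda$.

Every $n$-cube in $\ab$ has the form
$\q(v)=\pi(t+v_1h_1+\cdots+v_nh_n)$ with $t,h_1,\ldots,h_n\in L$, and then
\[
g(\q(v))=\rho(t)\,\rho(h_1)^{v_1}\cdots\rho(h_n)^{v_n}\,\Lambda.
\]
The factor $\rho(t)$ is constant in $v$, and the factor $\rho(h_j)^{v_j}$ equals
$\rho(h_j)\in H_1$ on the face $\{v_j=1\}$ and $\id$ elsewhere. Their product is
therefore a Host--Kra cube, so $g$ is a polynomial map.

Finally, \eqref{eq:identity} says that $F\circ g=\psi$ on $\ab$. Proposition
\ref{prop:step1} thus gives
$|\mb{E}_{x\in\ab}f(x)\overline{F(g(x))}|\geq\varepsilon$.
\end{proof}

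\begin{remark}\label{rem:bounds}
The constant $\varepsilon$ above is exactly that of the interval theorem at
$\eta=4^{-R}\delta$, and counting monomials gives
$\dim H\leq R+\binom{R+k-1}{k-1}\dim G$. In place of Theorem \ref{thm:GTZ} one may
use the version of Leng, Sah and Sawhney \cite[Theorem 1.2]{LSS}, in which
$\log(1/\varepsilon)$ and $\dim G$ are at most $\log(1/\eta)^{O_k(1)}$. There
$G/\Gamma$ comes with a filtration of degree $k$, and $b^ny$ is replaced by a
polynomial sequence $\prod_{j=0}^kb_j^{\binom{n}{j}}$ with $b_j\in G_j$. The proof
is unchanged, since $p(t)=\prod_{j=0}^k\exp\big(\binom{\ell(t)}{j}\log b_j\big)$
still lies in $P_0$. Hence, for $\delta\leq\frac12$, Theorem \ref{thm:main} holds
with $\log(1/\varepsilon)$ and $\dim H$ both at most
$(R+\log(1/\delta))^{O_k(1)}$. We have not quantified the constant $C$.
\end{remark}

\end{document}
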